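\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\title[A short proof of the Brundan--Ostrik theorem]
{A short elementary proof of the Brundan--Ostrik presentation of the
cohomology of Spaltenstein varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brundan and Ostrik described the cohomology ring of every type $A$
Spaltenstein variety by generators and relations. We give a short proof of
their theorem, over the integers. The relations say that certain monic
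polynomials divide powers of the variable. We show that they hold by
perturbing the nilpotent operator by a small multiple of an orthogonal
projection, and that they suffice by one division with remainder.
The proof uses no perverse sheaves and no representation theory, and it
does not assume the case of Springer fibers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Write $[n]=\{1,\dots,n\}$. Let $\mu=(\mu_1,\dots,\mu_n)$ be a sequence of
non-negative integers with sum $d$, and let $\lambda$ be a partition of $d$,
padded with zeros. Let $\nu=(\nu_1,\dots,\nu_\ell)$ be the transpose of
$\lambda$, so that $\ell=\lambda_1$. Let $N$ be a nilpotent operator on
$V=\C^d$ with Jordan blocks of sizes $\nu_1,\dots,\nu_\ell$, and put
\[
 a_m(\lambda)=\lambda_1+\dots+\lambda_m
 =\sum_{j=1}^{\ell}\min(\nu_j,m)=\dim\ker N^m .
\]
Let $X_\mu$ be the variety of flags $0=V_0\subseteq\dots\subseteq V_n=V$
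with $\dim V_i/V_{i-1}=\mu_i$, and let $L_i$ be the vector bundle on $X_\mu$
with fiber $V_i/V_{i-1}$. The \emph{Spaltenstein variety} is the closed
subvariety
\[
 X^\lambda_\mu=\{V_\bullet\in X_\mu : NV_i\subseteq V_{i-1}
 \text{ for all } i\in[n]\}.
\]

Divide the variables $x_1,\dots,x_d$ into consecutive blocks of sizes
$\mu_1,\dots,\mu_n$. Let $P_\mu\subseteq\Z[x_1,\dots,x_d]$ be the ring of
polynomials that are symmetric in each block. For $S\subseteq[n]$ put
$\mu_S=\sum_{i\in S}\mu_i$. Let $e_r(S)$ and $h_r(S)$ be the elementary and
complete symmetric polynomials in the union of the blocks indexed by $S$.
They equal $1$ for $r=0$ and $0$ for $r<0$. Borel's theorem \cite{Bo} says
that the ring homomorphism
\[
 \psi:P_\mu\longrightarrow H^*(X_\mu;\Z),\qquad
 e_r(\{i\})\longmapsto(-1)^rc_r(L_i),
\]
is surjective, and that its kernel $I_\mu$ is generated by the $h_r([n])$
with $r>0$. Define
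\[
 I^\lambda_\mu=\bigl(\,h_r(S) : \emptyset\ne S\subseteq[n],\
 r>a_{|S|}(\lambda)-\mu_S\,\bigr)\subseteq P_\mu,
 \qquad R^\lambda_\mu=P_\mu/I^\lambda_\mu .
\]
Taking $S=[n]$ shows that $I_\mu\subseteq I^\lambda_\mu$. Finally, let
$M(\lambda,\mu)$ be the number of $n\times\ell$ matrices with entries in
$\{0,1\}$, row sums $\mu_i$ and column sums $\nu_j$.

\begin{theorem}[Brundan--Ostrik]\label{main}
The composite of $\psi$ with restriction to $X^\lambda_\mu$ is surjective
and has kernel $I^\lambda_\mu$. It therefore induces a ring isomorphism
\[
 \bar\psi:R^\lambda_\mu\xrightarrow{\ \sim\ }H^*(X^\lambda_\mu;\Z).
\]
Both sides are free abelian groups of rank $M(\lambda,\mu)$.
\end{theorem}

The map $\bar\psi$ doubles degrees. It is the only map compatible with
$\psi$ and restriction, because $P_\mu/I_\mu\to R^\lambda_\mu$ is onto.
Tensoring with $\C$ gives the main theorem \cite[Theorem 1.1]{BO}; the
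integral form is the final remark of \cite{BO}. That paper takes $\lambda$
to have at most $n$ parts. It is convenient for induction to drop this
condition; when it fails, both sides are zero.

\subsection*{Previous proofs}
For $\mu=(1^d)$ the variety is a Springer fiber, and the theorem is due to
De Concini and Procesi \cite{DP} and Tanisaki \cite{T}; see also \cite{GP}.
Tanisaki checks the relations attached to initial segments of $[d]$, and
obtains the others from Springer's action of the symmetric group. He then
bounds the dimension of the quotient ring by induction. The equivariant
version of Abe and Horiguchi \cite{AH} follows the same plan, with the
action constructed by torus localization.

For general $\mu$, the ideals were introduced by Brundan \cite{Br}. He
derived the dimension of the quotient from the Springer case, using an
action of $\mathfrak{gl}_\infty$. The theorem was proved by Brundan and
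Ostrik \cite{BO}, and theirs is the simplest complete proof that I know of.
Besides an affine paving, it has two substantial parts.
\begin{enumerate}
\item[(a)] \emph{The relations hold} \cite[\S\S4--5]{BO}. To reduce to
initial segments one has to permute the parts of $\mu$, which changes the
variety. The resulting cohomology rings are compared by refining a theorem
of Borho and MacPherson \cite{BM}, using perverse sheaves and the Fourier
transform.
\item[(b)] \emph{The relations suffice} \cite[\S3]{BO}. A spanning set is
found by means of a delicate cancellation in sums over
``quasi-permutations'' of given ``marked cycle type''.
\end{enumerate}
Another route is sketched in \cite[Remark 4.6]{Br}. As noted in
\cite[\S1]{BO}, it also relies on the refinement in (a). Later work on
$\Delta$-Springer varieties \cite{GLW} and on Hikita's conjecture
\cite[Appendix A]{Hi} uses the theorem as an input. A related description
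of the cohomology of quiver varieties in \cite{KTWWY} rests on the geometry
of the affine Grassmannian and the theory of Weyl modules.

\subsection*{What is new}
We replace each of (a) and (b) by a short direct argument.
\begin{enumerate}
\item[(a$'$)] For \emph{every} subset $S$, the bundle $\bigoplus_{i\in S}L_i$
on $X^\lambda_\mu$ embeds continuously in a trivial bundle of rank
$a_{|S|}(\lambda)$ (Proposition~\ref{relations}). The relations are then the
Whitney sum formula. No reduction to initial segments is needed, so even for
Springer fibers no group action appears.
\item[(b$'$)] When the relations are written as divisibilities, the
inductive step of the spanning argument becomes a division with remainder
(Lemma~\ref{division}).
\end{enumerate}

The overall plan (relations, upper bound, cell count) remains that of
\cite{T,BO}. The paving is also not new. It goes back to Spaltenstein
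\cite{Sp} and Hotta--Springer \cite{HS}, and appears in dual form in
\cite[\S2]{BO}; we include a proof. Deforming a nilpotent element within a
parabolic subalgebra is an idea familiar from Grothendieck's simultaneous
resolution and from topological constructions of Springer's action
\cite{Sl}, but we use no result of that theory. The only outside inputs to
the proof of Theorem~\ref{main} are Borel's theorem, the Whitney sum formula,
Schubert cells, and the long exact sequence of compactly supported
cohomology.

\section{Divisibility and the recursion}

Let $u$ be an indeterminate. Let $f_i\in P_\mu[u]$ be the product of $u-x$
over the variables $x$ in the $i$th block, and put $f_S=\prod_{i\in S}f_i$.
This polynomial is monic of degree $\mu_S$. As a Laurent series in $u^{-1}$,
\[
 u^a/f_S=\sum_{r\ge0}h_r(S)\,u^{a-\mu_S-r}.
\]
Over any commutative $P_\mu$-algebra $A$, the polynomial $f_S$ divides $u^a$
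exactly when this series has no negative powers of $u$. Hence
\begin{equation}\label{div}
 I^\lambda_\mu\text{ maps to zero in }A
 \iff f_S\mid u^{a_{|S|}(\lambda)}\text{ in }A[u]
 \text{ for all }S\subseteq[n].
\end{equation}
Recall that, over any commutative ring, a monic polynomial can be cancelled,
and division by it has a unique remainder.

Our inductions are on $n$. For $n=0$ we have $d=0$, the variety
$X^\lambda_\mu=X_\mu$ is a point, $R^\lambda_\mu=\Z$ and $M(\lambda,\mu)=1$.
For $n\ge1$ put
\[
 k=\mu_1,\qquad \mu'=(\mu_2,\dots,\mu_n).
\]
For a $k$-element subset $J\subseteq[\ell]$, let $\lambda^J$ be the partition
of $d-k$ whose column lengths are, up to order, $\nu_j-1$ for $j\in J$ and
$\nu_j$ for $j\notin J$. Sorting matrices by their first row gives
\begin{equation}\label{count}
 M(\lambda,\mu)=\sum_{J\subseteq[\ell],\ |J|=k}M(\lambda^J,\mu').
\end{equation}
Shortening column $j$ lowers $\min(\nu_j,m)$ exactly when $\nu_j\le m$, that
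is, when $j>\lambda_{m+1}$. Thus
\begin{equation}\label{drop}
 a_m(\lambda^J)=a_m(\lambda)-\#\{j\in J: j>\lambda_{m+1}\}.
\end{equation}

\section{The relations hold}

\begin{proposition}\label{relations}
Let $S\subseteq[n]$ and $m=|S|$. As a topological vector bundle on
$X^\lambda_\mu$, the sum $\bigoplus_{i\in S}L_i$ embeds in the trivial bundle
of rank $a_m(\lambda)$. Consequently $I^\lambda_\mu$ maps to zero in
$H^*(X^\lambda_\mu;\Z)$.
\end{proposition}

\begin{proof}
Fix a Hermitian inner product on $V$. For a flag
$V_\bullet\in X^\lambda_\mu$, let $\Pi$ be the orthogonal projection onto
$\bigoplus_{i\notin S}(V_i\cap V_{i-1}^\perp)$. For $\eps>0$ put
\[
 N_\eps=N+\eps\Pi,\qquad E=\ker N_\eps^m .
\]
The operator $N_\eps$ depends continuously on the flag and preserves each
$V_i$. It acts on $V_i/V_{i-1}$ as $0$ if $i\in S$, and as $\eps$ if
$i\notin S$. Hence $N_\eps^m(N_\eps-\eps)^{n-m}=0$, and $E$ is the whole
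generalized $0$-eigenspace of $N_\eps$.

Put $E_i=E\cap V_i$. Taking generalized eigenspaces is exact, so the natural
map $E_i/E_{i-1}\to V_i/V_{i-1}$ is an isomorphism for $i\in S$, while
$E_i=E_{i-1}$ for $i\notin S$. In particular the kernels
$E_i=\ker(N_\eps^m|_{V_i})$ have constant dimension, so they form vector
bundles on $X^\lambda_\mu$. Splitting this filtration orthogonally gives
$E\cong\bigoplus_{i\in S}L_i$.

Now fix a complement $C$ to $\ker N^m$ in $V$, so that $N^m$ is injective on
$C$. Since $\|\Pi\|\le1$, we have $N_\eps^m\to N^m$ as $\eps\to0$, uniformly
in the flag. Injectivity is an open condition, so we can choose $\eps$ such
that $N_\eps^m$ is injective on $C$ for every flag. Then $E\cap C=0$ for
every flag, and $E$ embeds in the trivial bundle with fiber $V/C$. This
bundle has rank $\dim\ker N^m=a_m(\lambda)$.

Let $G$ be the quotient bundle. For a vector bundle $F$ write
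$\chi_F=\sum_r c_r(F)\,u^{\rk F-r}$. By the definition of $\psi$, the
polynomial $f_i$ maps to $\chi_{L_i}$. By the Whitney sum formula, $f_S$ maps
to $\chi_E$, and $\chi_E\,\chi_G=u^{a_m(\lambda)}$. This holds for every $S$,
so \eqref{div} applies with $A=H^{\mathrm{even}}(X^\lambda_\mu;\Z)$.
\end{proof}

\section{The upper bound}

Let $n\ge1$. The first block of variables is $x_1,\dots,x_k$. Let
$Q=P_{\mu'}$, written in the remaining blocks, which we still number
$2,\dots,n$. Then $P_\mu=Q[x_1,\dots,x_k]^{\Sym_k}$, where $\Sym_k$ is the
symmetric group. Put
\[
 A=Q[x_1,\dots,x_k]\big/I^\lambda_\mu\,Q[x_1,\dots,x_k],
 \qquad \m=(x_1,\dots,x_k)\subseteq A .
\]
For $J=\{j_1>\dots>j_k\}\subseteq[\ell]$, put
$x^J=x_1^{j_1-1}\cdots x_k^{j_k-1}$.

\begin{lemma}\label{division}
In $A$ we have $I^{\lambda^J}_{\mu'}\,x^J\subseteq\m\,x^J$.
\end{lemma}

\begin{proof}
It suffices to show that $I^{\lambda^J}_{\mu'}$ maps to zero in
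$B=A/(\Ann(x^J)+\m)$. Let $S\subseteq\{2,\dots,n\}$ have $m$ elements, and
put
\[
 a=a_m(\lambda),\quad b=\lambda_{m+1},\quad t=\#\{j\in J:j>b\},\quad
 q=(u-x_1)\cdots(u-x_t).
\]
By \eqref{drop} we have $a-t=a_m(\lambda^J)\ge0$. So, by \eqref{div}, we
must show that $f_S\mid u^{a-t}$ in $B[u]$.

First work in $A[u]$. By \eqref{div} for $S$, we can write $u^a=f_S\,g$. By
\eqref{div} for $S\cup\{1\}$, the product $f_1f_S$ divides
$u^{a+b}=u^bf_S\,g$. Cancelling $f_S$ and using $q\mid f_1$, we get
\[
 q\mid u^b g .
\]
The constant term of $q$ is $\pm x_1\cdots x_t$, so $x_1\cdots x_t$ is a
multiple of $u$ modulo $q$. By the definition of $t$, the monomial $x^J$ is
divisible by $(x_1\cdots x_t)^b$. Hence $x^J$ is a multiple of $u^b$ modulo
$q$, and therefore
\[
 q\mid x^J g .
\]
This says that $x^J$ annihilates the remainder of $g$ on division by $q$.

In $B[u]$ that remainder vanishes, and $q$ becomes $u^t$. So $u^t\mid g$ in
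$B[u]$. Cancelling $u^t$ from $u^a=f_S\,g$ gives $f_S\mid u^{a-t}$.
\end{proof}

\begin{proposition}\label{upper}
The abelian group $R^\lambda_\mu$ is generated by $M(\lambda,\mu)$ elements.
\end{proposition}

\begin{proof}
We use induction on $n$; let $n\ge1$. Consider Jacobi's operator
\[
 \partial:Q[x_1,\dots,x_k]\longrightarrow P_\mu,\qquad
 \partial F=\frac{\sum_{w\in\Sym_k}\sgn(w)\,w(F)}
 {\prod_{1\le i<j\le k}(x_i-x_j)} .
\]
It is $P_\mu$-linear and sends $x_1^{k-1}x_2^{k-2}\cdots x_{k-1}$ to $1$. It
therefore induces a $Q$-linear surjection $\partial:A\to R^\lambda_\mu$.

The relation $f_1\mid u^\ell$ in $A[u]$ gives $x_i^\ell=0$ in $A$ for
$1\le i\le k$. So the $Q$-submodules $R_p=\partial(\m^p)$ form a finite
filtration $R^\lambda_\mu=R_0\supseteq R_1\supseteq\cdots$ ending in $0$.
The $Q$-module $R_p/R_{p+1}$ is generated by the images of the monomials of
degree $p$ in $x_1,\dots,x_k$ whose exponents are all less than $\ell$. Now
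$\partial$ kills a monomial with two equal exponents, and permuting the
exponents changes its value only by a sign. Hence $R_p/R_{p+1}$ is generated
by the classes of the $\partial(x^J)$ with $J\subseteq[\ell]$, $|J|=k$ and
$\deg x^J=p$.

By Lemma~\ref{division}, the class of $\partial(x^J)$ in $R_p/R_{p+1}$ is
annihilated by $I^{\lambda^J}_{\mu'}$. We obtain surjections
\[
 \bigoplus_{J:\ \deg x^J=p}R^{\lambda^J}_{\mu'}
 \longrightarrow R_p/R_{p+1}.
\]
By induction and \eqref{count}, $R^\lambda_\mu$ is generated by
$\sum_JM(\lambda^J,\mu')=M(\lambda,\mu)$ elements.
\end{proof}

\section{The cell count and the end of the proof}

A variety $Y$ is \emph{paved} if it has a finite filtration by closed
subvarieties whose successive differences are affine spaces, called cells.
In that case the long exact sequence shows that $H^*_c(Y;\Z)$ vanishes in odd
degrees and is free of rank equal to the number of cells.

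\begin{proposition}\label{paving}
The variety $X^\lambda_\mu$ is paved by $M(\lambda,\mu)$ cells, and
$X_\mu\setminus X^\lambda_\mu$ is also paved.
\end{proposition}

\begin{proof}
We use induction on $n$; let $n\ge1$. Let $K$ be a vector space with basis
$v_1,\dots,v_\ell$, and put $K_r=\langle v_1,\dots,v_r\rangle$. We may take
\[
 V=K_{\lambda_1}\oplus K_{\lambda_2}\oplus\cdots,\qquad
 N(w_1,w_2,\dots)=(w_2,w_3,\dots).
\]
Identify $K$ with the first summand, which is $\ker N$. Then $v_j$ spans the
kernel of a Jordan block of size $\nu_j$. Extend $v_1,\dots,v_\ell$ to a
basis $v_1,\dots,v_d$ of $V$.

The Grassmannian $\Gr(k,V)$ is paved by the Schubert cells $\Omega_J$, where
$J\subseteq[d]$ and $|J|=k$. The cell $\Omega_J$ is an affine space with
coordinates $z_{ij}$, and consists of the subspaces $U$ with a basis
\[
 v_j(U)=v_j+\sum_{i<j,\ i\notin J}z_{ij}v_i\qquad(j\in J).
\]
Put $U_J=\langle v_j:j\in J\rangle$. Let $g_U\in GL(V)$ be the unitriangular
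map that sends $v_j$ to $v_j(U)$ for $j\in J$ and fixes the other basis
vectors. If $J\subseteq[\ell]$, we change this choice. The restriction
$g_U|_K$ preserves every $K_r$, and we redefine $g_U$ to act by this
restriction on every summand of $V$. Then $g_U$ commutes with $N$.

In both cases $g_U$ depends algebraically on $U$, and $g_UU_J=U$. Let
$\pi:X_\mu\to\Gr(k,V)$ be the map $V_\bullet\mapsto V_1$, and regard
$X_{\mu'}$ as a variety of flags in $V/U_J$. We get an isomorphism
\[
 \pi^{-1}(\Omega_J)\xrightarrow{\ \sim\ }\Omega_J\times X_{\mu'},\qquad
 V_\bullet\longmapsto
 \bigl(V_1,\ ((g_{V_1}^{-1}V_i)/U_J)_{1\le i\le n}\bigr).
\]

If $J\not\subseteq[\ell]$, no $U\in\Omega_J$ lies in $\ker N$. Then
$\pi^{-1}(\Omega_J)$ is disjoint from $X^\lambda_\mu$, and it is paved
because $X_{\mu'}$ is. If $J\subseteq[\ell]$, the operator induced by $N$ on
$V/U_J$ has Jordan type the transpose of $\lambda^J$. Since $g_U$ commutes
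with $N$, the isomorphism carries $\pi^{-1}(\Omega_J)\cap X^\lambda_\mu$ onto
$\Omega_J\times X^{\lambda^J}_{\mu'}$, and its complement onto
$\Omega_J\times(X_{\mu'}\setminus X^{\lambda^J}_{\mu'})$. Both are paved by
induction.

Pulling back the filtration of $\Gr(k,V)$ and refining it by these pavings,
we pave both $X^\lambda_\mu$ and $X_\mu\setminus X^\lambda_\mu$. The number
of cells of $X^\lambda_\mu$ is given by \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The varieties $X^\lambda_\mu$ and $X_\mu$ are compact. By
Proposition~\ref{paving}, $H^*(X^\lambda_\mu;\Z)$ is free of rank
$M(\lambda,\mu)$ and lies in even degrees. The exact sequences
\[
 H^{2r}(X_\mu;\Z)\longrightarrow H^{2r}(X^\lambda_\mu;\Z)\longrightarrow
 H^{2r+1}_c(X_\mu\setminus X^\lambda_\mu;\Z)=0
\]
show that restriction is surjective. By Borel's theorem and
Proposition~\ref{relations}, $\psi$ induces a surjection
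$\bar\psi:R^\lambda_\mu\to H^*(X^\lambda_\mu;\Z)$. By
Proposition~\ref{upper} we now have surjections
\[
 \Z^{M(\lambda,\mu)}\longrightarrow R^\lambda_\mu
 \xrightarrow{\ \bar\psi\ }H^*(X^\lambda_\mu;\Z)\cong\Z^{M(\lambda,\mu)} .
\]
A surjective endomorphism of $\Z^{M(\lambda,\mu)}$ is bijective, so both maps
are isomorphisms.
\end{proof}

\section{Complements}

The proof is complete, and nothing in this section is needed for it. We
explain how the accompanying results of \cite{BO} fit in.

\subsection*{A basis}
The generators constructed in Proposition~\ref{upper} form a $\Z$-basis of
$R^\lambda_\mu$, by the last step above. The element $\partial(x^J)$ is the
Schur polynomial in $x_1,\dots,x_k$ of shape
$(j_1-k,\,j_2-k+1,\dots,j_k-1)$. So each basis element is a product of Schur
polynomials, one in each block. This is the analogue of the basis in
\cite[\S3]{BO}, which uses products of complete symmetric polynomials.

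\subsection*{The elementary symmetric form of the relations}
Suppose that $\lambda$ has at most $n$ parts. For $T\subseteq[n]$ put
$S=[n]\setminus T$, $m=\#\{i\in S:\mu_i>0\}$ and $a=a_m(\lambda)$. By
\cite[Lemma 2.2]{Br}, the ideal $I^\lambda_\mu$ is also generated by the
$e_r(T)$ with $T\ne\emptyset$ and $r>\mu_T-(d-a)$. For $\mu=(1^d)$ these are
Tanisaki's generators.

In our notation the argument is as follows. The vanishing of these $e_r(T)$
says that $u^{d-a}\mid f_T$. We may allow $T=\emptyset$, since that condition
is vacuous if all $\mu_i>0$, and repeats the one for $T=\{i\}$ if $\mu_i=0$.
On the other hand $f_i=1$ when $\mu_i=0$, so the conditions in \eqref{div}
are equivalent to $f_S\mid u^a$ for all $S$. Each of the two systems implies
$f_{[n]}=u^d$. Given $f_Sf_T=u^d$, we have
\[
 f_S\mid u^a\iff u^d\mid u^af_T\iff u^{d-a}\mid f_T .
\]

\subsection*{Comparison with the Springer fiber}
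Take complex coefficients. Let $\mathcal F=X_{(1^d)}$ and
$\mathcal F^\lambda=X^\lambda_{(1^d)}$, and let $p:\mathcal F\to X_\mu$ be
the projection. The group $\Sym_d$ acts on $H^*(\mathcal F)$ and on
$H^*(\mathcal F^\lambda)$ by permuting the $x_i$. Put
$\Sym_\mu=\Sym_{\mu_1}\times\dots\times\Sym_{\mu_n}$. The result proved with
perverse sheaves in \cite{BO} is Theorem~1.2 there. It says that the
push-forward $p_*$ descends to a unique map
$\bar p_*:H^*(\mathcal F^\lambda)\to H^*(X^\lambda_\mu)$, and that $\bar p_*$
restricts to an isomorphism on the $\Sym_\mu$-anti-invariants.

This too has a short proof, given one classical fact \cite{DP,T,GP}: the
$\Sym_d$-module $H^*(\mathcal F^\lambda)$ is isomorphic to the permutation
module on the set of maps $[d]\to[\ell]$ with fibers of sizes
$\nu_1,\dots,\nu_\ell$.

Indeed, every complete flag refining a flag in $X^\lambda_\mu$ lies in
$\mathcal F^\lambda$. Define $\bar p_*$ by restricting to
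$p^{-1}(X^\lambda_\mu)$ and integrating along the fibers of $p$. Integration
along fibers commutes with base change, so $\bar p_*$ is compatible with
$p_*$. It is unique because $H^*(\mathcal F)\to H^*(\mathcal F^\lambda)$ is
onto. Let $\Delta$ be the product of the Vandermonde determinants of the
blocks. For $z\in H^*(X_\mu)$, the class $\Delta\cdot p^*z$ is
anti-invariant, and $p_*(\Delta\cdot p^*z)=\pm|\Sym_\mu|\,z$ by the
projection formula. Hence $\bar p_*$ maps the anti-invariants onto
$H^*(X^\lambda_\mu)$.

It remains to compare dimensions. In the permutation module every
non-trivial stabilizer in $\Sym_\mu$ contains a transposition, so the
dimension of the anti-invariants is the number of free $\Sym_\mu$-orbits.
These are the orbits of the maps that are injective on each block. Recording
the image of each block identifies them with the matrices counted by
$M(\lambda,\mu)$. Since $\dim H^*(X^\lambda_\mu)=M(\lambda,\mu)$, the
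surjection is an isomorphism.

\end{document}
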